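\documentclass[runningheads,envcountsame,envcountsect,11pt]{llncs}
\usepackage[a4paper,margin=0.85in]{geometry}
\usepackage{amsmath,amssymb}
\spnewtheorem{myclaim}[theorem]{Claim}{\bfseries}{\itshape}
\newcommand{\SI}{\textsc{Subgraph Isomorphism}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Hor}{\mathsf{Hor}}
\newcommand{\Ver}{\mathsf{Ver}}

\begin{document}

\title{No Dichotomy for Subgraph Isomorphism on Graph Classes that Exclude Finitely Many Induced Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{No Dichotomy for Subgraph Isomorphism}
\institute{}
\maketitle

\begin{abstract}
We ask whether the complexity of \SI{} can be classified on the graph classes defined by finitely many forbidden induced subgraphs, when both input graphs come from the class.
With one forbidden graph, the problem is known to be either in P or NP-complete.
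We show that no such classification exists in general.
Unless $\mathrm{P}=\mathrm{NP}$, infinitely many of these classes give NP-intermediate problems, no two of which reduce to each other,
and it is undecidable from the forbidden graphs whether the problem is in P.
Under the Exponential Time Hypothesis, one class gives a problem solvable in quasipolynomial but not in polynomial time.
All our classes have shrub-depth at most 2, the smallest value at which this can happen.
The main step turns an arbitrary Turing machine into a finite set of forbidden graphs, in such a way that an instance can be hard only if its star sizes spell out a halting computation of the machine.

\keywords{Subgraph isomorphism \and hereditary classes \and NP-intermediate problems \and undecidability \and shrub-depth}
\end{abstract}

\section{Introduction}

An \emph{embedding} of a graph $Q$ into a graph $G$ is an injection $\eta\colon V(Q)\to V(G)$ that maps edges to edges.
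When one exists, we write $Q\preceq G$.
For a graph class $\cC$, we consider the following problem.

\medskip
\noindent
\begin{tabular}{@{\hspace{\parindent}}ll}
\multicolumn{2}{@{\hspace{\parindent}}l}{\SI{} on $\cC$}\\
\textbf{Input:} & A \emph{pattern} $Q\in\cC$ and a \emph{host} $G\in\cC$.\\
\textbf{Question:} & Does $Q$ have an embedding into $G$?
\end{tabular}
\medskip

The boundary between easy and hard classes runs through very simple graphs.
The problem is polynomial-time solvable on trees~\cite{Matula} and on threshold, chain, and co-chain graphs~\cite{Kijima},
but NP-complete on disjoint unions of paths and on disjoint unions of cliques (see~\cite{BHK}).

Two papers look for this boundary systematically.
Jansen and Marx~\cite{JM} restrict only the pattern, and prove that every hereditary pattern class gives a problem that is either randomized polynomial-time solvable or NP-hard.
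Bodlaender, Hanaka, Kobayashi, Kobayashi, Okamoto, Otachi, and van der Zanden~\cite{BHK} restrict both graphs by excluding one graph $H$.
If $H$ is excluded as an induced subgraph, they show that the problem is in P when $H$ has at most two vertices and NP-complete otherwise.
If $H$ is excluded as a subgraph or a minor, they obtain a near dichotomy.
They also give algorithms for bounded vertex integrity and bounded neighborhood diversity.

The natural goal of this line of work is a classification of the \emph{finitely defined} classes, those given by finitely many forbidden induced subgraphs.
They include the threshold, chain, and co-chain graphs, the classes excluding a fixed subgraph, and the classes defined by a bound on either of the two parameters above.

Ladner~\cite{Ladner} showed that if $\mathrm{P}\ne\mathrm{NP}$, then some problems in NP are neither in P nor NP-complete.
His method gives intermediate pattern classes for \textsc{Induced Subgraph Isomorphism}~\cite{CTW}, but they are not hereditary.
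For \textsc{Graph Isomorphism}, Otachi and Schweitzer~\cite{OS} conditionally construct intermediate classes with infinitely many forbidden subgraphs, and prove that finitely many never suffice.
Schweitzer~\cite{Schweitzer} conjectured the same dichotomy for finitely many forbidden induced subgraphs.
Finite sets of forbidden patterns are known to yield intermediate problems when they define the question rather than restrict the input~\cite{FV,KN}.
For \SI, we know of no earlier intermediate hereditary class, even with infinitely many forbidden graphs.

\subsection{Our results}

We show that the classification does not exist.

\begin{theorem}\label{thm:intermediate}
Assume $\mathrm{P}\ne\mathrm{NP}$.
There are infinitely many finitely defined classes such that \SI{} on one of them never reduces to \SI{} on another, even by a polynomial-time Turing reduction.
In particular, on each of them the problem is neither in P nor NP-complete.
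\end{theorem}

\begin{theorem}\label{thm:undecidable}
Assume $\mathrm{P}\ne\mathrm{NP}$.
Given a finite set $\cF$ of graphs, it is undecidable whether \SI{} is in P on the graphs with no induced subgraph in $\cF$.
This holds even under the promise that the problem is either in P or NP-complete.
\end{theorem}

\begin{theorem}\label{thm:eth}
On some finitely defined class, \SI{} is solvable in quasipolynomial time but, under the Exponential Time Hypothesis~\cite{IP}, not in polynomial time.
\end{theorem}

All three follow from one unconditional statement.
For a deterministic Turing machine $M$, let $t_M(m)\in\mathbb{N}\cup\{\infty\}$ be its running time on the input $1^m$.
Let $\mu_M(n)$ be the largest $m\le n$ with $t_M(m)\le n$, or $0$ if there is none.
Throughout, $n=|V(G)|\ge |V(Q)|$.

\begin{theorem}\label{thm:main}
There is an absolute constant $d$ with the following property.
From $M$ one can compute a finite set of forbidden induced subgraphs defining a class $\cC_M$ of shrub-depth at most $2$ such that:
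\begin{enumerate}
\item[(a)] \SI{} on $\cC_M$ is solvable in time $n^{O(\mu_M(n)+1)}$;
\item[(b)] given a 3-CNF formula $\varphi$ and an integer $m\ge|\varphi|^d$ with $t_M(m)<\infty$, an instance of \SI{} on $\cC_M$ equivalent to the satisfiability of $\varphi$ can be computed in time polynomial in $m+t_M(m)$.
\end{enumerate}
The hidden constants depend on $M$.
\end{theorem}

The difficulty is heredity.
A class containing the instances of~(b) also contains all their induced subgraphs, in either role, and these must satisfy~(a).
We therefore start from a packing problem that is easy because of a local exchange, and add a gadget that blocks the exchange.
The gadget stops blocking if a vertex of its frame is missing or misplaced, or if the computation it carries has an error.

Section~\ref{sec:algorithm} gives a general algorithm.
Like the vertex integrity algorithm of~\cite{BHK}, it guesses a few exceptional objects and treats the rest by counting types.
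Section~\ref{sec:class} constructs $\cC_M$, and Section~\ref{sec:proofs} proves the four theorems.
The encoding of computations by tiles is the usual tableau method~\cite{Cook}, and the final diagonalization follows Ladner~\cite{Ladner}.

\section{Preliminaries and basic observations}

Given an injection $\eta\colon V(Q)\to V(G)$, we say that $v$ is \emph{on} $\eta(v)$, or \emph{occupies} it.
Adding isolated vertices to $Q$ until $|V(Q)|=n$ does not change the answer, so we may take embeddings to be bijections.

Machines have one tape, infinite to the right, and start on a blank first cell followed by the input.
They never leave the tape and never return to the initial state, which is not a halting state.

\subsection{Templates}

A \emph{template} has finitely many \emph{types}, each of which is a leaf type, a positive center type, or a negative center type.
For every two types, possibly equal, it fixes a \emph{default}: adjacent or nonadjacent.
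It also \emph{couples} some center types with some leaf types.
The default of a coupled pair is nonadjacent if the center type is positive, and adjacent if it is negative.

A \emph{representation} of a graph in the template gives every vertex a type and partitions the vertices into \emph{units}.
A unit is either a single center, or a nonempty set of leaves of one type together with at most one center of each sign, whose types are coupled with that leaf type.
A center and a leaf of the same unit form an \emph{exceptional pair}.
Two vertices must follow the default of their types unless they form an exceptional pair, in which case they do the opposite.
So among the leaves of a coupled type, a positive center is adjacent only to its own, and a negative center to all but its own.

A template may also limit a type to at most one vertex, or a leaf type to at most one leaf per unit.
A unit with exactly one center is a \emph{star}, and its \emph{size} is its number of leaves.

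Let $\mathcal{TM}_k(2)$ be the class of graphs whose vertices can be given $k$ colors and partitioned into parts so that adjacency depends only on the two colors and on whether the two vertices share a part.
Its subclasses are said to have \emph{shrub-depth} at most~2.
We use the following known facts.
\begin{itemize}
\item $\mathcal{TM}_k(2)$ is well-quasi-ordered by induced subgraphs and has clique-width at most $3k$~\cite{GHNOO}.
\item For a fixed monadic second-order (MSO) formula and a fixed bound on the clique-width, vertex sets satisfying the formula in a given graph can be found, if they exist, in polynomial time~\cite{CMR,OumSeymour}.
\item Given $w$ and an MSO sentence, it is decidable whether some graph of clique-width at most $w$ satisfies it~\cite{CE}.
\end{itemize}

\begin{lemma}\label{lem:finite}
Let $\cC$ consist of the graphs that have a representation in at least one of two given templates.
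Then $\cC$ has shrub-depth at most $2$ and is finitely defined, and its forbidden graphs can be computed from the templates.
A representation of a graph in $\cC$ can be found in polynomial time.
\end{lemma}
\begin{proof}
The class is hereditary and is contained in $\mathcal{TM}_k(2)$, where $k$ bounds the number of types.
Once the types are chosen, the units can be taken to be the components of the graph of pairs that disagree with their default.
Hence the valid choices of types are MSO-definable, and one can be found in polynomial time.

A minimal nonmember of $\cC$ is a member plus one vertex, so it lies in $\mathcal{TM}_{2k+1}(2)$.
The minimal nonmembers form an antichain, so there are finitely many.
For $s=1,2,\dots$, we decide whether there is a minimal nonmember with more than $s$ vertices.
When the answer is no, we list the smaller ones by brute force.
\qed
\end{proof}

\subsection{Crowded units}

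Suppose that $Q$ and $G$ come with representations, and let $\eta\colon V(Q)\to V(G)$ be an injection.
A \emph{link} is an exceptional pair of $Q$ that is mapped onto an exceptional pair of $G$ whose center has the same sign.
If a link maps the center to the center, then its two units, one in $Q$ and one in $G$, are \emph{partners}.
A unit has at most one partner for each of its centers.
It is \emph{crowded} if it has two different partners.

\section{Embeddings with few crowded units}\label{sec:algorithm}

Crowded units are the only source of hardness.

\begin{theorem}\label{thm:algorithm}
Fix a template for $Q$ and a template for $G$.
Given representations of $Q$ and $G$ and an integer $r\ge0$, one can find an embedding of $Q$ into $G$ in time $n^{O(r+1)}$, provided that some embedding has at most $r$ crowded units.
\end{theorem}

\begin{proof}
Pad $Q$ with isolated vertices of a new type, and fix a bijective embedding $\eta$ with at most $r$ crowded units.
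We attach information from a set of constant size to the vertices and units.
We then show that any bijection imitating this information is an embedding, and that an imitation can be found.
Information attached to $v$ is also attached to $\eta(v)$.
The \emph{cell} of $v$ is the pair of types of $v$ and $\eta(v)$.

\paragraph{Marks:}
Two cells $\kappa,\lambda$ are \emph{critical} if their pattern types are adjacent by default and their host types are nonadjacent by default.
Two distinct vertices with critical cells form an exceptional pair in $Q$, or their images do in $G$.
We mark $O(1)$ units so that such an exceptional pair can always be found in a marked unit.

Fix critical cells $\kappa,\lambda$ that both occur.
If their types are coupled on neither side, there is no pair to consider.
If they are coupled on exactly one side, all vertices of the two cells lie in one unit on that side, and we mark it.
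If they are coupled on both sides, view each vertex as an edge joining its pattern unit to its host unit.
Every $\kappa$-edge meets every $\lambda$-edge, and we need a marked common end.
Mark the ends of one $\kappa$-edge and one $\lambda$-edge, so that every edge of either cell has a marked end.
A $\kappa$-edge and a $\lambda$-edge with no marked common end have the form $xa$ and $xb$, with $a\ne b$ marked.
Each pair $(a,b)$ has at most one such $x$, since otherwise $xa$ and $x'b$ would be disjoint.
We mark these units $x$ too.

\paragraph{Colors:}
Draw an arc from a pattern unit $p$ to a pattern unit $p'$ if the positive center of $p$ is on a leaf of a host unit whose negative center is occupied by a leaf of $p'$.
There are no loops, because $\eta$ is an embedding, and all out-degrees are at most one.
So we can give the pattern units three \emph{shades} such that every arc joins different shades.
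The \emph{color} of a vertex consists of its cell, the shade of its pattern unit, and the names of those of its two units that are marked.

\paragraph{Bundles:}
For a pattern unit $p$ and a host unit $h$, the vertices lying in links from $p$ to $h$ form a \emph{bundle}, if there are any.
A link contains a center on each side, so each unit meets at most two bundles.
A vertex is \emph{plain} if it is a leaf mapped to a leaf.
The plain vertices of a bundle all have one color and form its \emph{bulk}.
The at most four other vertices form its \emph{frame}.
The bulk is nonempty exactly when $p$ and $h$ are partners, and then the frame has a center mapped to a center of the same sign.
The \emph{shape} of a bundle lists the colors of its frame and bulk.
Vertices in no bundle are \emph{loose}.

\paragraph{Groups:}
Call $p$ and $h$ \emph{opposed} if the positive center of $p$ is on the negative center of $h$.
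The opposed pairs form a matching, and no leaf of $p$ is on a leaf of an opposed $h$.

Fix a color $\kappa$ with $N$ loose plain vertices, and weight each unit of $Q$ and $G$ by the number of these vertices, or of their images, that it contains.
Partition the units into opposed pairs and single units.
Every part has weight at most $N$, and the total is $2N$.
While there are four or more parts, merge the two lightest.
This leaves at most three \emph{$\kappa$-groups}, each of weight at most $N$, with opposed units in the same group.
The \emph{group vector} of a unit lists its groups for all $\kappa$.
To the color of each positive center mapped to a negative center, we append the common group vector of its two units.

\paragraph{Imitations:}
The \emph{profile} of a unit records its side, the types occurring in it, its name if it is marked, its shade if it has one, its group vector, the colors of its centers, the shapes of its bundles, and the set of colors of its loose leaves.
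For a unit with exactly one partner, we append the same data about the partner.
There are $O(1)$ possible profiles.

An \emph{imitation} is a bijection $\psi\colon V(Q)\to V(G)$, together with colors, bundles, and profiles on both sides, such that:
\begin{enumerate}
\item[(I1)] every unit is assigned a profile that occurs for $\eta$, and its types, name, colors, and bundles are as the profile says, except that bulks may be empty and some colors of loose leaves may be absent;
\item[(I2)] $\psi$ preserves colors, maps bundles onto bundles, and uses each color as often as $\eta$ does;
\item[(I3)] no loose plain vertex of color $\kappa$ is mapped between two units of the same $\kappa$-group.
\end{enumerate}

\begin{myclaim}
Every imitation is an embedding.
\end{myclaim}

Suppose that $u,v$ are adjacent but $\psi(u),\psi(v)$ are not.

\textbf{Case 1: Neither pair is exceptional.}
Then the cells of $u$ and $v$ are critical.
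By (I2), two distinct vertices have the same colors under $\eta$, and they or their images form an exceptional pair in a marked unit.
The colors record this fact, so it also holds for $u,v$ under $\psi$, a contradiction.

\textbf{Case 2: Only $\{u,v\}$ is exceptional.}
Its center is positive, and the host types are nonadjacent by default.
Take a unit that has the same profile under $\eta$, and in it vertices $u_0,v_0$ with the same colors and the same bundle membership as $u,v$.
They are adjacent, so their images form an exceptional pair with a positive center.
Thus $\{u_0,v_0\}$ is a link and lies in one bundle.
Then so does $\{u,v\}$.
Hence $\psi(u)$ and $\psi(v)$ share a unit and are adjacent, a contradiction.

\textbf{Case 3: Only $\{\psi(u),\psi(v)\}$ is exceptional.}
This is Case 2 with the two sides, the two signs, and adjacency and nonadjacency interchanged.

\textbf{Case 4: Both pairs are exceptional.}
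Say $u$ is the positive center of $p$, and the images are the negative center and a leaf of $h$.
If $\psi(u)$ is the leaf, then a host unit with the profile of $h$ under $\eta$ gives an arc between units of the same shade, which is impossible.
If $\psi(u)$ is the center, then the color of $u$ shows that $p$ and $h$ have the same group vector.
By (I3), the plain vertex $v$ lies in a bulk.
Its frame maps a center of $p$ to the center of $h$ of the same sign.
This is impossible for either sign, since $u$ is on the negative center of $h$.
The claim follows.

\paragraph{Finding an imitation:}
Call the marked units, the crowded units, and their partners \emph{special}.
There are $O(r+1)$ special units, and all their partners are special.
We guess these units, their profiles, their partners, their bulk sizes, and their numbers of loose leaves of each color.
For the other units we guess, for each profile, the number of units, the total bulk, and the total number of loose leaves of each color.
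There are $n^{O(r+1)}$ guesses.

It remains to assign profiles to the nonspecial units.
Let $b_\pi\le4$ be the number of leaves that profile $\pi$ puts in frames, and let $N_\pi(t)$ be the number of units that are assigned $\pi$ and have at least $t$ leaves.
We require that:
\begin{itemize}
\item a unit assigned $\pi$ has the side and types recorded in $\pi$, and at least $b_\pi$ leaves;
\item each profile gets the guessed number of units and the guessed total number of leaves;
\item for each two profiles $\pi,\pi'$ of partners, their guessed total bulk is at most
\[
\textstyle\sum_{t\ge1}\min\{N_\pi(t+b_\pi),\,N_{\pi'}(t+b_{\pi'})\}.
\]
\end{itemize}
The sum is the largest total bulk that any pairing of these units allows, and pairing them in order of size attains it.
So the assignment given by $\eta$ meets the requirements.
We find such an assignment by dynamic programming over the leaf numbers $t=n,\dots,0$, choosing at each step how many units with $t$ leaves get each profile.
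A state holds the values $N_\pi(t),\dots,N_\pi(t+4)$, the leaf totals, and the partial sums.
These are $O(1)$ numbers bounded by $n$, so this takes polynomial time.

Pair the nonspecial partners in order of size, and choose bulks with the guessed totals.
Color the remaining leaves outside frames according to the guessed totals.
All counts now agree with those of $\eta$.
We can therefore match the remaining bundles by shape, and the loose vertices that are not plain by color.
For a color $\kappa$ with $N$ loose plain vertices, every $\kappa$-group has weight at most $N$.
By Hall's theorem, these vertices can be matched so that (I3) holds.
The correct guess thus gives an imitation.
For every guess, we check directly whether the result is an embedding.
\qed
\end{proof}

\section{Building a graph class from a machine}\label{sec:class}

Fix a machine $M$.
We encode its computations by tiles, encode tiles by star sizes, and then define the two templates.

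\subsection{Tilings}

Let $\Sigma$ be a finite set with subsets $\Sigma_0,\Sigma_1,\Sigma_2,\Sigma_{\mathrm{h}}$ and binary relations $\Hor,\Ver$.
For $i,j\ge0$, a sequence $\sigma_0,\dots,\sigma_g$ in $\Sigma$ is an \emph{$(i,j)$-tiling} if the following hold whenever the indices are in range:
\begin{itemize}
\item $\sigma_0\in\Sigma_0$, $\sigma_x\in\Sigma_1$ for $x\le i$, $\sigma_x\in\Sigma_2$ for $x\le j$, and $\sigma_g\in\Sigma_{\mathrm{h}}$;
\item $(\sigma_x,\sigma_{x+1})\in\Hor$ and $(\sigma_x,\sigma_{x+j+1})\in\Ver$.
\end{itemize}

\begin{lemma}\label{lem:tiles}
From $M$ one can compute such sets and relations so that every $(i,j)$-tiling $\sigma_0,\dots,\sigma_g$ satisfies $i\le\mu_M(g)$.
Moreover, if $m\ge2$ and $t_M(m)<\infty$, then an $(m,j)$-tiling with $j<g$ can be computed in time polynomial in $m+t_M(m)$.
\end{lemma}
\begin{proof}
Let $\Delta$ consist of the tape symbols, the pairs of a state and a tape symbol, and a separator $\#$.
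Write $\Box$ for the blank and $\triangleright$ for the initial state paired with the blank.
Let $\phi\colon\Delta^3\to\Delta$ give the next content of the middle cell.
A separator never changes, and a head that moves onto it is lost.

Let $\Sigma=\Delta^3$.
The word $\Box\,\#\,{\triangleright}\,1\,1\,1\,\Box\,\Box\,\Box\,\#$ has eight factors of length three.
Let $\Sigma_0$ contain the first of them, $\Sigma_1$ the first four, and $\Sigma_2$ all eight.
Let $\Sigma_{\mathrm{h}}$ contain the triples with a halting state in the middle.
Put $(\sigma,\tau)\in\Hor$ if the last two symbols of $\sigma$ are the first two of $\tau$ and $\tau\notin\Sigma_0$.
Put $(\sigma,\tau)\in\Ver$ if the middle symbol of $\tau$ is $\phi(\sigma)$.

In an $(i,j)$-tiling, let $c_x$ be the middle symbol of $\sigma_x$.
Since $\sigma_g\notin\Sigma_2$, we have $g>j$, and $c_{j+1}=\phi(\sigma_0)=\#$.
Hence $c_0\cdots c_j$ is $\#\,{\triangleright}\,1^m$ followed by blanks, for some $m\le j$.
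As $\sigma_{m+1}\notin\Sigma_1$, we have $i\le m$.
The successive blocks of $j+1$ symbols are the successive configurations of $M$ on $1^m$ until the head is lost, after which no head appears.
Since $c_g$ carries a halting state, $t_M(m)\le g$.
Thus $i\le\mu_M(g)$.

For the second statement, take $j=m+t_M(m)+3$ and write down the computation up to the first halting symbol.
\qed
\end{proof}

\subsection{Loads and tests}

The \emph{data types} are $A_\sigma$ for $\sigma\in\Sigma$, the types $B,E_1,E_2,W$, the \emph{readers} $R_1,R_2,R_3$, and the \emph{registers} $X,Y,U,I,J$.
Readers and registers are \emph{auxiliary}.
We use the same letter for a type and for its set of vertices.

In a \emph{data graph}, $A=\bigcup_\sigma A_\sigma$ is a clique of positive centers with leaves in $B$, and $E_1$ is a clique of positive centers with at most one leaf each in $E_2$.
There are no other edges.
A \emph{$\sigma$-star} is a star with center in $A_\sigma$.
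For a set $\cY$ of types, $\|\cY\|$ is the number of vertices of these types.

Each data type $T$ has a host type $T'$, its \emph{home}.
The homes $R_1',R_2',R_3',U'$ have at most one vertex each.
The home $W'$ is independent and has no edges to other homes.
The other homes are called \emph{shielded}.
They are cliques and are complete to each other, except that there are no edges
\begin{itemize}
\item between the home of a register and any $A_\sigma'$;
\item between $R_1'\cup R_2'$ and $B'$;
\item between $X'$ and $R_2'\cup E_2'$;
\item between $Y'\cup U'\cup I'\cup J'$ and $R_1'\cup E_1'$.
\end{itemize}

A \emph{test} says which data types each home \emph{admits}.
Unless stated otherwise, a home admits its own type and all auxiliary types.
We use the following tests.
\begin{description}
\item[$\mathsf{Count}(\cS,\cS')$:]
The homes of $\cS$ admit exactly $\cS'$, and the homes of $\cS'$ admit exactly $\cS\cup\cS'$.
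We use $(\{T\},\emptyset)$ for $T\in\{R_1,R_2,R_3,U\}$, and the pairs
\begin{gather*}
(\{X,U\},\{Y\}),\quad (\{Y,U\},\{X\}),\quad (\{A_\sigma:\sigma\in\Sigma\},\{X\}),\\
(\{E_1,U\},\{Y\}),\quad (\{E_2,U\},\{X\}),\quad (\{I,U\},\{W\}).
\end{gather*}
\item[$\mathsf{Large}(\sigma,\cY)$:]
$R_3'$ admits only $A_\sigma$, and the homes of $\cY$ admit only $B$.
We use $\cY=\{Y,U\}$ for all $\sigma$, and $\cY=\{Y\}$ for $\sigma\notin\Sigma_{\mathrm{h}}$.
\item[$\mathsf{Small}(\sigma,\cY)$:]
$R_2'$ admits only $A_\sigma$, and the homes of $\cY$ additionally admit $B$.
We use $\cY=\emptyset$ for $\sigma\notin\Sigma_0$, $\cY=\{I\}$ for $\sigma\notin\Sigma_1$, and $\cY=\{J\}$ for $\sigma\notin\Sigma_2$.
\item[$\mathsf{Gap}(\sigma,\tau,\cY)$:]
$R_1'$ admits only $A_\sigma$, $R_2'$ only $A_\tau$, $X'$ only $B$ and $E_1$, and the homes of $\cY$ only $B$ and $E_2$.
We use $\cY=\{Y\}$ for all $(\sigma,\tau)$, $\cY=\{Y,U\}$ for $(\sigma,\tau)\notin\Hor$, and $\cY=\{Y,U,J\}$ for $(\sigma,\tau)\notin\Ver$.
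\end{description}

A \emph{load} for given homes is a data graph with $|T|=|T'|$ for every data type $T$.
It \emph{passes} a test if it has an embedding into the homes that puts every vertex on a home admitting its type.
Passing a test means that an error has been found.

\begin{lemma}\label{lem:tests}
\begin{enumerate}
\item[(a)] If a load passes none of these tests, then $|W|\le\mu_M(|X|)$.
\item[(b)] If $m\ge2$ and $t_M(m)<\infty$, then a load with $|W|=m$ and the following property can be computed in time polynomial in $m+t_M(m)$.
In none of these tests can a union of components of the load be embedded bijectively into the shielded homes with every vertex admitted.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Start with every vertex on its own home.
If $\|\cS\|\le\|\cS'\|$, we pass $\mathsf{Count}(\cS,\cS')$ by exchanging all vertices of $\cS$ with equally many vertices of $\cS'$.
This preserves the edges, since $X'$ is a clique complete to $B'$ and $E_1'$, and $Y'$ is a clique complete to $E_2'$.
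As these tests all fail, each reader and $U$ has exactly one vertex, and for some $g$,
\[
|X|=|Y|=g,\qquad |A|\ge g+1,\qquad |E_1|,|E_2|\ge g,\qquad |I|\ge|W|.
\]

In the next three moves, the displaced vertices are auxiliary, and they take the vacated places.
If a $\sigma$-star has size at least $\|\cY\|$, we pass $\mathsf{Large}(\sigma,\cY)$ by putting its center on $R_3'$ and filling the homes of $\cY$ with its leaves.
If it has size at most $\|\cY\|$, we pass $\mathsf{Small}(\sigma,\cY)$ by putting its center on $R_2'$ and all its leaves on the homes of $\cY$.

Now suppose that a $\sigma$-star has size $x\le g$ and another star is a $\tau$-star of size $x+\|\cY\|-g$.
Put the first on $R_1'\cup X'$, and the second on $R_2'$ and the homes of $\cY$.
This leaves $g-x$ places on $X'$ and $g-x$ on the homes of $\cY$.
Fill them with vertices of $E_1$ and $E_2$, respectively, using the edges between $E_1$ and $E_2$ first, so that no such edge has just one end moved.
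This passes $\mathsf{Gap}(\sigma,\tau,\cY)$.

It follows that the stars with centers in $A$ have distinct sizes, all at most $g$.
There are at least $g+1$ of them, so each size $x\in\{0,\dots,g\}$ occurs exactly once, say for a $\sigma_x$-star.
The failure of the remaining tests says that $\sigma_0,\dots,\sigma_g$ is an $(|I|,|J|)$-tiling.
By Lemma~\ref{lem:tiles}, $|W|\le|I|\le\mu_M(g)$.

(b) Take an $(m,j)$-tiling $\sigma_0,\dots,\sigma_g$.
The load has a $\sigma_x$-star of size $x$ for each $x$, a matching of $g$ edges between $E_1$ and $E_2$, and no further vertices in $A\cup B\cup E_1\cup E_2$.
Set $|X|=|Y|=g$, $|I|=|W|=m$, $|J|=j$, and give each reader and $U$ one vertex.
Suppose that the shielded homes are filled as in the statement.

In a $\mathsf{Count}$ test, the homes of $\cS$ cannot be filled, since $\|\cS\|>\|\cS'\|$.
In $\mathsf{Large}(\sigma,\cY)$, every leaf on a home of $\cY$ has its center on $R_3'$, so some $\sigma$-star has size at least $\|\cY\|$.
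In $\mathsf{Small}(\sigma,\cY)$, the center on $R_2'$ has all its leaves on homes of $\cY$, so some $\sigma$-star has size at most $\|\cY\|$.

In $\mathsf{Gap}(\sigma,\tau,\cY)$, the vertices of $B$ on $X'$ are exactly the leaves of the center on $R_1'$.
Those on the homes of $\cY$ are exactly the leaves of the center on $R_2'$.
A vertex of $E_1$ is on $X'$ if and only if its neighbor in $E_2$ is on a home of $\cY$.
So the sizes $x,x'$ of the two stars satisfy $g-x=\|\cY\|-x'$.

Each of these conclusions contradicts the definition of a tiling or the fact that the sizes are $0,\dots,g$.
\qed
\end{proof}

\subsection{The class $\cC_M$}

We add two more tests.
In test $0$, every home admits only its own type.
In the test $\mathsf{Drain}$, the home $W'$ admits nothing, so no home admits $W$.
Number all the tests $0,1,\dots,k$.

Fix a connected graph $\Gamma$ with no nontrivial automorphism and with distinct vertices $b$, $\gamma_*$, and $\gamma_T$ for each data type $T$.
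For example, take a large tree consisting of three paths of different lengths with a common end.
Put $\ell=(k+1)|V(\Gamma)|+1$.

In the two templates below, every individually named vertex and every port is a type of its own with at most one vertex.
Types not declared to be centers are leaf types, and there are no edges other than those listed.

\paragraph{The pattern template:}
\begin{itemize}
\item Positive centers $C^+$ have leaves in $L^+$, and negative centers $C^-$ have leaves in $L^-$. The set $L^-$ is a clique.
\item There is a path $a_0a_1\cdots a_\ell$. The vertex $a_0$ is complete to $C^+\cup C^-$, and $a_\ell$ is complete to a type $\Omega$.
\item There are \emph{teeth} $z_1,\dots,z_{\ell-2}$, with $z_j$ adjacent to $a_j$ and $a_\ell$. The tooth $z_1$ is also adjacent to $a_0$. All teeth except $y:=z_{\ell-3}$ are complete to $L^-$.
\item The vertex $b:=a_{\ell-1}$ and $|V(\Gamma)|-1$ of the teeth other than $y$ form a copy of $\Gamma$, which we identify with $\Gamma$.
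\item There is a data graph, and each data type $T$ is complete to the tooth $\gamma_T$.
\end{itemize}

\paragraph{The host template:}
\begin{itemize}
\item Positive centers $D^+$ and negative centers $D^-$ are both coupled with the leaf type $K$. The sets $K$ and $D^-$ are cliques, and $D^+$ is complete to $D^-$.
\item There is a path $p_0p_1\cdots p_\ell$. The vertices $p_0,\dots,p_{\ell-1}$ are complete to $D^+$, the vertex $p_0$ is complete to $D^-$, and $p_\ell$ is complete to a type $\Omega'$.
\item There are disjoint copies $\Gamma_0,\dots,\Gamma_k$ of $\Gamma$, where the copy of $b$ in $\Gamma_0$ is $p_{\ell-1}$. Their other $\ell-2$ vertices are the \emph{ports}. Every port is complete to $K\cup D^-\cup\{p_0,\dots,p_{\ell-2},p_\ell\}$.
\item There are the homes. The home $W'$ is complete to $K\cup D^-$. The copy of $\gamma_T$ in $\Gamma_\theta$ is complete to the homes that admit $T$ in test $\theta$.
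\end{itemize}

Let $\cC_M$ consist of the graphs with a representation in at least one of these two templates.
By Lemma~\ref{lem:finite}, it has shrub-depth at most 2 and a computable finite set of forbidden graphs.

The intended hard instances fill each host unit with leaves of one star from $C^+$ and one from $C^-$.
Such a unit ceases to be crowded if its $C^-$-center is exchanged with one of its $L^+$-leaves.
Placing $a_0$ on $p_0$ prevents this exchange, and the path holds $a_0$ there.
Placing $\Gamma$ on $\Gamma_\theta$ runs test $\theta$, and passing a test $\theta\ge1$ frees the path.

\section{Subgraph isomorphism on $\cC_M$}\label{sec:proofs}

\subsection{Bounding the number of crowded units}

We first dispose of the unintended combinations of templates.

\begin{lemma}\label{lem:other}
Unless $Q$ is represented in the pattern template and $G$ in the host template, no embedding has a crowded unit.
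\end{lemma}
\begin{proof}
A unit of the pattern template has at most one center, so it is never crowded.
Thus we may assume that $Q$ is represented in the host template.

Suppose that a unit $p$ of $Q$ has partners $h^+\ne h^-$ through its positive and negative centers.
The positive center of $p$ is on that of $h^+$, and some leaf of $p$ is on a leaf of $h^-$.
These two vertices of $G$ are nonadjacent in either template, because no positive center is adjacent to $L^-$ or to a $K$-leaf of another unit.
This is a contradiction.

Suppose that a unit $h$ of $G$ has partners $p^+\ne p^-$ through its positive and negative centers.
The negative center of $p^-$ is on that of $h$, and some leaf of $p^+$ is on a leaf of $h$.
These two vertices of $Q$ are adjacent and their images are not, again a contradiction.
\qed
\end{proof}

For the rest of this subsection, $Q$ is represented in the pattern template and $G$ in the host template.
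Any of the named vertices may be absent.
Only host units can be crowded.

A crowded unit $h$ is \emph{standard} if its positive center is occupied by a vertex $c_h\in C^+$.
Its negative center is then occupied by some $e_h\in C^-$, and two of its leaves by a leaf $u_h$ of $c_h$ and a leaf $f_h$ of $e_h$.
Since $A$ and $E_1$ are cliques and $D^+$ is independent, an embedding has at most two crowded units that are not standard.

We use two observations.
\begin{enumerate}
\item[(O1)] If there are two standard units, then every vertex of $C^-\cup L^-$ and every tooth other than $y$ has a neighbor on $K$.
\item[(O2)] If $h$ is standard and the edges of the clique $L^-$ are preserved, then every vertex of $L^-$ is on a neighbor of $\eta(u_h)$.
\end{enumerate}
The first holds because each such vertex is adjacent to some $f_h$.
The second holds because $\eta(u_h)$ and $\eta(f_h)$ are adjacent twins.

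The next lemma lifts an initial part of the path off $p_0,p_1,\dots$.
It applies also to injections that fail to preserve some edges at the lifted vertices.

\begin{lemma}\label{lem:release}
Let $\eta\colon V(Q)\to V(G)$ be an injection with at least $3\ell$ standard units.
Let $0\le j<\ell$, let $p_0,\dots,p_j$ be occupied by $v_0=a_0,v_1,\dots,v_j$, and put $S=\{v_0,\dots,v_j\}$.
Suppose that $\eta$ preserves all edges of $Q-S$, and that
\begin{itemize}
\item[$(*)$] every neighbor of $v_i$ outside $S$ is on a port or on $D^+\cup D^-\cup W'$
\end{itemize}
for all $i<j$.
Suppose also that either $(*)$ holds for $i=j$, or $j\ge1$ and all neighbors of $v_j$ are on $\{p_0,\dots,p_{\ell-1}\}$.
Then $Q$ has an embedding with fewer crowded units than $\eta$.
\end{lemma}
\begin{proof}
No vertex of $S$ has a neighbor on $K$, so $S$ is disjoint from $C^-\cup L^-$ by (O1).
For each $i\le j$, choose two standard units $g$ and $h$, all different, and move
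\[
v_i\ \text{to}\ \eta(e_h),\qquad e_h\ \text{to}\ \eta(u_g),\qquad u_g\ \text{to}\ p_i.
\]
If $(*)$ fails for $j$, we first reserve a further standard unit $o$ such that no leaf of $c_o$ is on $\{p_0,\dots,p_{\ell-1}\}$.
We then change the first move for $i=j$: we move $v_j$ to $\eta(c_o)$ and $c_o$ to $\eta(e_h)$.
There are enough standard units for these choices.

We check the edges at the moved vertices.
\begin{itemize}
\item The only neighbor of $u_g$ is $c_g$. It stays on $D^+$, which is complete to $p_i$.
\item The neighbors of $e_h$ are $a_0$ and vertices of $L^-$. The latter are covered by (O2). The vertex $a_0$ is now on the negative center of a unit other than $g$, which is adjacent to $\eta(u_g)$.
\item A vertex $v_i$ moved to $D^-$ has all its neighbors on ports or on $D^+\cup D^-\cup W'$, apart from the edges $a_0e_h$ just checked. Every vertex of $D^-$ is adjacent to all other vertices of these sets.
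\item If $v_j$ is moved to $D^+$, its neighbors are now on $D^-\cup\{p_{j+1},\dots,p_{\ell-1}\}$, which is complete to $D^+$. The leaves of $c_o$ are on $D^-$ or on leaves of $o$, and $a_0$ is on $D^-$. All these vertices are adjacent to the new position of $c_o$.
\end{itemize}
So we have an embedding.
The units $h$ are no longer crowded, since their negative centers are not occupied by $C^-$.
Only units that were crowded have been changed.
\qed
\end{proof}

\begin{lemma}\label{lem:few}
If $Q\preceq G$, then some embedding has at most $\mu_M(n)+3\ell+2$ crowded units.
\end{lemma}
\begin{proof}
Pad $Q$ with isolated vertices of type $L^+$, and take a bijective embedding $\eta$ with the fewest crowded units.
Let $r$ be its number of standard units.
We may assume that $r\ge3\ell$, and it suffices to show that $r\le\mu_M(n)+3\ell$.

\paragraph{The vertex $a_0$ is on $p_0$:}
Let $h$ be standard.
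If $a_0$ exists, it is adjacent to $c_h$ and $e_h$, so it is on $D^-$ or on $p_0$.
Suppose that it is absent or on $D^-$, and exchange $e_h$ with $u_h$.
The edge $c_hu_h$ is preserved because $D^+$ is complete to $D^-$.
The edges at $e_h$ are preserved by (O2), and because $a_0$ can only be on the negative center of another unit.
Now $h$ is not crowded, contrary to the choice of $\eta$.

\paragraph{Every $a_i$ is on $p_i$:}
Choose $j$ maximal such that $p_0,\dots,p_j$ exist and their occupants $v_0,\dots,v_j$ form a path in this order.
If $j<\ell$, then $(*)$ holds for all $i\le j$, and Lemma~\ref{lem:release} contradicts the choice of $\eta$.
So $j=\ell$.

No $p_i$ has a neighbor in $K$.
By (O1), the path avoids $C^-\cup L^-$ and all teeth other than $y$.
A path from $a_0$ that enters $C^+$ has at most three vertices.
Hence $v_i=a_i$ for $i\le\ell-3$, and $v_{\ell-2}$ is $a_{\ell-2}$ or $y$.
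If it is $y$, then the two neighbors of $y$ are on $p_{\ell-3}$ and $p_{\ell-1}$, and Lemma~\ref{lem:release} applies with $j=\ell-2$.
Thus $v_{\ell-2}=a_{\ell-2}$, and then $v_{\ell-1}=a_{\ell-1}$ and $v_\ell=a_\ell$.

\paragraph{The teeth fill the ports:}
If some $z_j$ is absent, then all neighbors of $a_j$ are on $p_{j-1}$ and $p_{j+1}$, and Lemma~\ref{lem:release} applies.
So every $z_j$ exists.
It is on a common neighbor of $p_j$ and $p_\ell$ outside the path, that is, on a port.
Hence all $\ell-2$ ports exist and are occupied by teeth.
The graph $\Gamma$ is connected and $b$ is on $p_{\ell-1}$, so $\Gamma$ is mapped onto $\Gamma_0$.
As $\Gamma$ has no nontrivial automorphism, each of its vertices is on its own copy.

\paragraph{The homes carry a load:}
We can now locate the other vertices.
The set $C^+\cup C^-$ is on $D^+\cup D^-$, because it is complete to $a_0$.
The set $L^-$ is on $K\cup D^-$, because it is complete to $\gamma_*$, whose copies are adjacent to no home.
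The set $\Omega$ is on $\Omega'$.
A vertex of data type $T$ is on $T'$ or on $K\cup D^-$, because it is adjacent to $\gamma_T$ and $\Gamma_0$ belongs to test $0$.

A shielded home has neighbors only in shielded homes and ports.
So each occupant of a shielded home $T'$ is either of type $T$ or an isolated vertex of $L^+$.
We regard an isolated occupant as a vertex of type $T$ in a unit of its own, which only adds edges to be preserved.

Let $W_0$ be the set of vertices of $W$ on $W'$.
Together with the occupants of the shielded homes, it forms a load for these homes and the part $\eta(W_0)$ of $W'$.
The data vertices outside this load are on $K\cup D^-$ and have no edges to the load.

\paragraph{Running a test:}
Let $\theta\ge1$.
Move $\Gamma$ onto $\Gamma_\theta$, move $y$ to $p_{\ell-1}$, and put the other teeth on the remaining ports.
All edges from $\Gamma$ and the teeth to the path and to vertices on $K\cup D^-$ are preserved, except $a_{\ell-3}y$.
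It remains to restore the edges between the load and the teeth $\gamma_T$.
If we can do so, Lemma~\ref{lem:release} applies with $j=\ell-3$, since the neighbors of $a_{\ell-3}$ are now on $p_{\ell-4}$, $p_{\ell-2}$, and $p_{\ell-1}$.

If the load passes a test $\theta$ of Lemma~\ref{lem:tests}, then rearranging it accordingly restores these edges and changes no crowded unit.
This contradicts the choice of $\eta$.
By Lemma~\ref{lem:tests}(a), we conclude that $|W_0|\le\mu_M(n)$.

Finally, suppose that $r\ge|W_0|+3\ell$, and let $\theta$ be $\mathsf{Drain}$.
Leave the shielded homes as they are.
Exchange the vertices of $W_0$ with the vertices $e_h$ of $|W_0|$ standard units.
Now $W_0$ is on $D^-$, which is complete to the ports.
The moved vertices $e_h$ are on $W'$, which is complete to the positions of $L^-$, and their edges to $a_0$ are allowed by $(*)$.
No unit has become crowded, and at least $3\ell$ standard units remain.
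So Lemma~\ref{lem:release} gives a contradiction once more.
Therefore $r<|W_0|+3\ell\le\mu_M(n)+3\ell$.
\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:main}(a)]
Find representations by Lemma~\ref{lem:finite}, and compute $\mu_M(n)$ by simulating $M$.
By Lemmas~\ref{lem:other} and~\ref{lem:few}, the algorithm of Theorem~\ref{thm:algorithm} with $r=\mu_M(n)+3\ell+2$ finds an embedding whenever there is one.
\qed
\end{proof}

\subsection{Hard instances}

We reduce from the following strongly NP-complete problem~\cite{GJ}.

\medskip
\noindent
\begin{tabular}{@{\hspace{\parindent}}ll}
\multicolumn{2}{@{\hspace{\parindent}}l}{\textsc{Numerical Matching with Target Sums}}\\
\textbf{Input:} & Positive integers $\alpha_i,\beta_i,s_i$ for $1\le i\le q$, with $\sum\alpha_i+\sum\beta_i=\sum s_i$.\\
\textbf{Question:} & Can the $\alpha$'s and the $\beta$'s be reordered so that $\alpha_i+\beta_i=s_i$ for all $i$?
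\end{tabular}
\medskip

\begin{proof}[Theorem~\ref{thm:main}(b)]
Transform $\varphi$ into such an instance with $q\ge3$ and numbers of polynomial magnitude.
After adding $\max_i s_i$ to every $\beta_i$ and every $s_i$, any two $\beta$'s sum to more than any $s_i$.
For a suitable absolute constant $d$ and all sufficiently long $\varphi$, we have
\[
\textstyle m\ \ge\ |\varphi|^d\ >\ \sum_i s_i+q+\ell+1.
\]
The finitely many shorter formulas are mapped to trivial instances.

The pattern $Q$ has stars of sizes $\alpha_1,\dots,\alpha_q$ with centers in $C^+$, stars of sizes $\beta_1,\dots,\beta_q$ with centers in $C^-$, the whole path, all teeth, and the load of Lemma~\ref{lem:tests}(b).
The host $G$ has $q$ units, each with both centers, with $s_1,\dots,s_q$ leaves in $K$.
It also has the whole path, all ports, and homes of the sizes given by the load.
Let $|\Omega|=|\Omega'|$ be one more than the number of other vertices of $G$.
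Then $|V(Q)|=|V(G)|$, and the construction takes time polynomial in $m+t_M(m)$.

\paragraph{From a solution to an embedding:}
Put $a_i$ on $p_i$, $\Gamma$ on $\Gamma_0$, the other teeth on the remaining ports, $\Omega$ on $\Omega'$, and each data type on its home.
If $\alpha_i+\beta_i=s_i$, put the two corresponding stars on the $i$th unit, with centers on centers of the same sign.
All edges are preserved.

\paragraph{From an embedding to a solution:}
Let $\eta$ be an embedding; it is a bijection.
Since $a_\ell$ has more neighbors than $G$ has vertices outside $\Omega'$, it is on a neighbor of $\Omega'$, that is, on $p_\ell$.
The teeth and $b$ are neighbors of $a_\ell$ of degree at least two.
So they fill $\Gamma_0\cup\dots\cup\Gamma_k$, and $\Omega$ fills $\Omega'$.
Thus $\Gamma$ is mapped onto some $\Gamma_\theta$, with each vertex on its own copy.
Consequently, a data vertex can only be on a home that admits it in test $\theta$, and no vertex of $L^-$ is on a home, because $L^-$ is complete to $\gamma_*$.

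If $\theta$ is $\mathsf{Drain}$, then $W$ is on $K\cup D^-\cup\{p_0,\dots,p_\ell\}$.
This set has fewer than $m=|W|$ vertices, a contradiction.

Suppose that $\theta$ is a test of Lemma~\ref{lem:tests}.
The shielded homes are separated from the rest of $G$ by the ports.
Hence each component of $Q$ minus $b$ and the teeth is either entirely on shielded homes or avoids them.
The component containing $L^-$ avoids them, and it contains $C^-$, $C^+$, $L^+$, and $a_0,\dots,a_{\ell-2}$.
So the shielded homes are filled by components of the load, contrary to Lemma~\ref{lem:tests}(b).

Thus $\theta=0$, the vertex $a_{\ell-1}$ is on $p_{\ell-1}$, and the teeth fill the ports.
Each of $a_0,\dots,a_{\ell-2}$ is adjacent to a tooth, so none of them is on $D^+$.
By downward induction, $a_i$ is on $p_i$ for every $i$, since $p_i$ is the only remaining neighbor of $p_{i+1}$ available to it.

As $a_0$ is on $p_0$, the set $C^+\cup C^-$ fills $D^+\cup D^-$.
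Then $L^-$ is on $K$.
A vertex of $C^-$ is adjacent to the leaves of at least two other stars, and these do not fit in one unit.
So it is not on $D^+$.
Hence $C^-$ fills $D^-$ and $C^+$ fills $D^+$.

Every vertex of $L^+$ is now in the unit that holds its center.
The same is true for $L^-$, since a leaf in any other unit would be nonadjacent to the negative center there, which is occupied by one of its neighbors.
So the sizes of the two stars on the $i$th unit sum to at most $s_i$.
The totals are equal, so equality holds for every $i$.
\qed
\end{proof}

\subsection{Intermediate and undecidable cases}

We now choose the machine $M$.

\begin{proof}[Theorem~\ref{thm:intermediate}]
Let $\Pi_1,\Pi_2,\dots$ be an enumeration of all programs, and assume that formulas have length at least 2.
For $j\ge2$, let $h(j)$ be the least integer $h\ge j$ such that none of $\Pi_1,\dots,\Pi_j$ decides satisfiability within $|\varphi|^{j^2}$ steps for all 3-CNF formulas $\varphi$ of length at most $h$.
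Since $\mathrm{P}\ne\mathrm{NP}$, this function is well defined, and it is computable by brute force.
Choose a time-constructible function $f$ with $f(j)>h(j)^j$.
Put $n_0=2$ and $n_{i+1}=f(n_i)$.
Given $1^m$ with $m\ge2$, the index $i$ with $n_i\le m<n_{i+1}$ can be found in polynomial time.

For $s\ge0$, let $M_s$ halt in polynomial time if this index is an odd multiple of $2^s$, and run forever on all other inputs.
Suppose that \SI{} on $\cC_{M_s}$ has a polynomial-time Turing reduction to \SI{} on $\cC_{M_{s'}}$, where $s\ne s'$.
Consider the following program $\Pi$ for satisfiability.
It finds the least $m\ge|\varphi|^d$ on which $M_s$ halts, applies Theorem~\ref{thm:main}(b), runs the reduction, and answers its queries by Theorem~\ref{thm:main}(a).

Let $i$ be a large odd multiple of $2^s$, put $j=n_i$, and let $|\varphi|\le h(j)$.
Then $|\varphi|^d<n_{i+1}$, so $m\le\max\{j,|\varphi|^d\}$.
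Every query has size $n\le(j|\varphi|)^{O(1)}<n_{i+1}$.
The machine $M_{s'}$ halts on no length in $[n_i,n_{i+1})$, so $\mu_{M_{s'}}(n)<j$.
Hence $\Pi$ takes $(j|\varphi|)^{O(j)}\le|\varphi|^{j^2}$ steps.
For large $i$, the program $\Pi$ is among $\Pi_1,\dots,\Pi_j$, which contradicts the definition of $h(j)$.

So the problems are pairwise incomparable.
They all belong to NP, and therefore none is in P or NP-hard.
\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:undecidable}]
Given a machine $M_0$, let $M$ erase its input and then simulate $M_0$ on the empty input.
If $M_0$ halts, then $t_M(m)$ is bounded by a polynomial, and the problem on $\cC_M$ is NP-complete by Theorem~\ref{thm:main}(b).
If not, then $\mu_M=0$, and the problem is in P by Theorem~\ref{thm:main}(a).
The forbidden graphs of $\cC_M$ are computable from $M_0$, so this is a reduction from the halting problem.
\qed
\end{proof}

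\begin{proof}[Theorem~\ref{thm:eth}]
Choose $M$ with $t_M(m)=2^{\Theta(m^{1/(4d)})}$.
Then $\mu_M(n)=O(\log^{4d}n)$, so Theorem~\ref{thm:main}(a) gives a quasipolynomial algorithm.
A 3-CNF formula with $v$ variables and no repeated clauses has length $O(v^3\log v)$.
By Theorem~\ref{thm:main}(b) with $m=|\varphi|^d$, a polynomial algorithm would decide it in time $2^{O(|\varphi|^{1/4})}=2^{o(v)}$.
\qed
\end{proof}

\section{Structural parameterizations and open questions}

The classes of shrub-depth at most 1 are exactly those of bounded neighborhood diversity~\cite{GHNOO}, and \SI{} is in P on each of them~\cite{BHK}.
All classes in this paper have shrub-depth at most 2.
So the dichotomy fails at the first level where it could, among classes that have bounded clique-width and are well-quasi-ordered by induced subgraphs.
On the positive side, Theorem~\ref{thm:algorithm} with $r=0$ gives a deterministic polynomial-time algorithm for every template whose units have at most one center.

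Two questions remain.
Our tests bound the number of crowded units but do not read the numbers $\alpha_i,\beta_i,s_i$.
We therefore do not know whether every nontrivial problem in NP is polynomially equivalent to \SI{} on some finitely defined class.
Also, we have not tried to keep the set of forbidden graphs small.
One forbidden induced subgraph gives a dichotomy~\cite{BHK}, and it would be interesting to know how many are needed to lose it.

\end{document}
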